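# Tame pairs, bounded operators and hyperconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aytuna proved that the space $\mathcal O(M)$ of holomorphic functions on a Stein manifold is tame if and only if $M$ is hyperconvex. We show that this is the diagonal case of a dichotomy. Let $X$ be a Stein space of positive dimension, possibly singular, and let $F$ be any Fréchet space. Then $(\mathcal O(X),F)$ is tame if and only if every operator $\mathcal O(X)\to F$ is bounded, or $X$ is hyperconvex and $F$ has $(\underline{DN})$. We also determine the tame pairs $(E,\mathcal O(Y))$, without assuming that $Y$ is Stein. Finally, we remove the diametral dimension hypothesis from Aytuna's abstract structure theorem and replace its stability hypothesis by the optimal one.

## 1. Introduction

Fréchet spaces carry increasing fundamental seminorms $\|\cdot\|_k$, $k\ge1$, with closed unit balls $U_k$ and dual norms $\|\cdot\|_k^*\in[0,\infty]$. Operators are continuous and linear. Put $\|T\|_{k,l}=\sup_{x\in U_l}\|Tx\|_k$.

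A pair $(E,F)$ is *tame* if there is $\psi:\mathbb N\to\mathbb N$ such that every operator $T:E\to F$ satisfies $\|T\|_{k,\psi(k)}<\infty$ for all large $k$. The space $E$ is tame if $(E,E)$ is. An operator is *bounded* if it maps some $U_q$ to a bounded set. If all operators are bounded, the pair is tame.

We use the following invariants [MV].

* $(\underline{DN})$: there is $p$ such that for each $k$ there are $l>k$, $0<\tau<1$ and $C$ with $\|x\|_k\le C\|x\|_p^\tau\|x\|_l^{1-\tau}$. We always number the seminorms so that $p=1$; then $\|\cdot\|_1$ is a norm. $(DN)$ is the same condition with $\tau=1/2$.
* $(\Omega)$: for each $p$ there is $q$ such that for each $m$ there are $0<\theta<1$ and $C$ with $\|y\|_q^*\le C(\|y\|_p^*)^{1-\theta}(\|y\|_m^*)^\theta$. $(\overline\Omega)$ is the same condition with $\theta=1/2$.

By iteration and polarity, $(\overline\Omega)$ is equivalent to
$$\forall p\ \forall\epsilon>0\ \exists q\ge p\ \forall m:\qquad U_q\subset e^{-t}U_p+e^{\epsilon t}U_m\quad\text{for all large }t.\tag{1}$$
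We write $(\overline\Omega_w)$ for (1) with "for all large $t$" weakened to "for an unbounded set of $t>0$".

Complex spaces are reduced and second countable. A Stein space is *hyperconvex* if it has a continuous plurisubharmonic (psh) function $u<0$ such that $\{u\le-c\}$ is compact for every $c>0$.

### Previous results

Tameness of power series spaces was studied by Nyberg [Ny] and by Dubinsky and Vogt [DV]. Piszczek [P] characterized tame pairs in which one member is a suitably stable power series space. Aytuna [A3] proved two theorems.

1. For a Stein manifold $M$, the space $\mathcal O(M)$ is tame if and only if $M$ is hyperconvex.
2. Let $E$ be nuclear with $(\underline{DN})$ and $(\Omega)$. Suppose that its associated exponent sequence $\mathcal E$ is stable and that $\Lambda_1(\mathcal E)$ is nuclear. Then $E\cong\Lambda_1(\mathcal E)$ if and only if $E$ is tame *and* $\delta(E)=\delta(\Lambda_1(\mathcal E))$, where $\delta(\cdot)$ is the approximate diametral dimension.

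Recently Can Bahadır and Doğan [BD] treated an arbitrary domain $E$ and a range $F$ in the class described in item 2. Their results on tame factorization show that tameness of $(E,F)$ forces $E$ to have $(\overline\Omega)$, provided that $\delta(F)=\delta(\Lambda_1(\mathcal E))$. Without that proviso they obtain the weaker property $(LB^\infty)$.

### New results

**Theorem A.** *Let $X$ be a Stein space of positive dimension and let $F$ be any Fréchet space. Then $(\mathcal O(X),F)$ is tame if and only if at least one of the following holds:*

* *every operator $\mathcal O(X)\to F$ is bounded;*
* *$X$ is hyperconvex and $F$ has $(\underline{DN})$.*

*In particular, $\mathcal O(X)$ is tame if and only if $X$ is hyperconvex and has finitely many irreducible components.*

Thus a single unbounded operator in any tame pair $(\mathcal O(X),F)$ forces hyperconvexity. Aytuna's main theorem is the case where $X$ is smooth and that operator is the identity.

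**Theorem B.** *Let $Y$ be a complex space, not necessarily Stein, with finitely many irreducible components and $\dim\mathcal O(Y)=\infty$. Let $E$ be any Fréchet space.*

*(a) If $\mathcal O(Y)$ fails $(DN)$, then $(E,\mathcal O(Y))$ is tame if and only if $E$ has $(\overline\Omega)$.*

*(b) If $\mathcal O(Y)$ has $(DN)$, then $(E,\mathcal O(Y))$ is tame if and only if every operator $E\to\mathcal O(Y)$ is bounded.*

*(c) $\mathcal O(Y)$ is tame if and only if it is isomorphic to a power series space of finite type.*

For a connected Stein manifold $N$, the space $\mathcal O(N)$ has $(DN)$ exactly when $N$ is parabolic, that is, when bounded psh functions on $N$ are constant [AKT1]. Hence, by (a) and Proposition 8 below, for every nonparabolic $N$ and every Stein space $X$, the pair $(\mathcal O(X),\mathcal O(N))$ is tame if and only if $X$ is hyperconvex. For parabolic Stein manifolds, (b) already follows from [AKT1] and [P].

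Call a Fréchet space *gapless* if it has $(\underline{DN})$ and, for a suitable choice of seminorms with $p=1$, there are constants $C_k$ and vectors $x_t$, for $t\ge t_0$, with
$$\|x_t\|_1\le e^{-t},\qquad\|x_t\|_2=1,\qquad\|x_t\|_k\le e^{C_kt}\quad(k\in\mathbb N).\tag{2}$$

**Theorem C.** *A gapless Fréchet space is tame if and only if it has $(\overline\Omega)$.*

Neither nuclearity nor $(\Omega)$ is assumed here.

**Theorem D.** *Let $E$ be an infinite-dimensional nuclear Fréchet space with $(\underline{DN})$ and $(\Omega)$ whose associated exponent sequence satisfies $\sup_n\mathcal E_{n+1}/\mathcal E_n<\infty$. Then $E$ is tame if and only if $E\cong\Lambda_1(\mathcal E)$.*

*The growth condition is sharp. If it fails for an exponent sequence $\mathcal E$ with $\Lambda_1(\mathcal E)$ nuclear, then there is a tame nuclear space with $(\underline{DN})$, $(\Omega)$ and associated exponent sequence $\mathcal E$ that fails $(\overline\Omega)$.*

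We use the following theorems of Vogt and Vogt–Wagner [MV, §§29, 31]. An infinite-dimensional nuclear Fréchet space is isomorphic to a power series space of finite type if and only if it has $(\underline{DN})$ and $(\overline\Omega)$. A nuclear Fréchet space with $(DN)$ embeds in the space $s$ of rapidly decreasing sequences, and one with $(\Omega)$ is a quotient of $s$.

## 2. Profiles

Fix a free ultrafilter on $\mathbb N$. "Almost all $n$" means all $n$ in a member of the ultrafilter. Limits of the sequences indexed by $n$ below are taken along it.

A *scale* is a positive sequence $\mathbf t=(t_n)$ with $\lim t_n=\infty$. For sequences $x=(x_n)$ of vectors and $y=(y_n)$ of continuous functionals, define the *vector profile* and the *functional profile*
$$a_x(k)=\lim_n\frac{\log\|x_n\|_k}{t_n},\qquad b_y(k)=-\lim_n\frac{\log\|y_n\|^*_k}{t_n}.$$
These are nondecreasing functions $\mathbb N\to[-\infty,\infty]$. We write $a(\infty)$ and $b(\infty)$ for their suprema.

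We have $a_{x+x'}\le\max(a_x,a_{x'})$, with equality wherever $a_x\ne a_{x'}$, and $b_{y+y'}\ge\min(b_y,b_{y'})$. Adding a constant to a profile gives a profile at the same scale. Replacing $\mathbf t$ by $\mathbf t/\lambda$ multiplies profiles by $\lambda$.

**Diagonalization.** Suppose that for each $m$ some sequence $(z_n^m)_n$ satisfies conditions $P_1(n),\dots,P_m(n)$ on a set $A_m$ in the ultrafilter. Then one sequence satisfies each $P_i(n)$ for almost all $n$. Indeed, take $z_n=z_n^{m(n)}$ with $m(n)=\max\{m\le n:n\in A_m\}$.

Applied to pairs $z_n=(y_n,t_n)$, this shows that a pointwise limit on $\mathbb N$ of functional profiles, at arbitrary scales, is a functional profile at some scale. Every sequence of profiles has a pointwise convergent subsequence.

**Separation.** If $x\notin\sum_{i=0}^mr_iU_{k_i}$ with all $r_i>0$, the Hahn–Banach theorem gives $y$ with $y(x)=1$ and $\|y\|^*_{k_i}\le1/r_i$ for all $i$. In particular, either $U_q\subset e^{-\lambda t_n}U_p+e^{\mu t_n}U_m$ for almost all $n$, or there is a functional profile at scale $\mathbf t$ with
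$$b(p)\ge-\lambda,\qquad b(q)\le0,\qquad b(m)\ge\mu.\tag{3}$$

The first lemma rests on the usual uniform form of tameness; compare [P, Theorem 2.1].

**Lemma 1.** *Let $(E,F)$ be tame, with function $\psi$. For each $j$, let $a_j$ be a vector profile of $F$ and $b_j$ a functional profile of $E$ at a common scale, which may depend on $j$. Suppose that*

*(i) $a_j(k)<b_j(\infty)$ for all $j,k\in\mathbb N$;*

*(ii) for each $k$ there is $l$ such that $a_j(k)<b_j(l)$ for all large $j$.*

*Then there is $k_0$ such that $a_j(k)\le b_j(\psi(k))$ for all $j$ and all $k\ge k_0$.*

*Proof.* By (i) and (ii), there is an increasing $\phi$ with $a_j(k)<b_j(\phi(k))$ for all $j,k$. The operators with $\|T\|_{k,\phi(k)}<\infty$ for all $k$ form a Fréchet space $L_\phi$.

By tameness and Baire's theorem, for some $k_0$ the set of $T\in L_\phi$ with $\|T\|_{k,\psi(k)}<\infty$ for all $k\ge k_0$ is nonmeagre. For $k\ge k_0$, the closed absolutely convex set $\{\|T\|_{k,\psi(k)}\le1\}$ is therefore a neighbourhood of zero. So there are $m$ and $C$ with
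$$\|T\|_{k,\psi(k)}\le C\max_{i\le m}\|T\|_{i,\phi(i)}\qquad(T\in L_\phi).$$

Write $a_j=a_x$ and $b_j=b_y$. Since $b_j(\phi(1))>-\infty$, the operators $y_n\otimes x_n$ lie in $L_\phi$ for almost all $n$. For these operators the right side tends to $0$. If $a_j(k)>b_j(\psi(k))$, the left side would tend to $\infty$. ∎

Suppose that $F$ has $(\underline{DN})$. For $r\in\mathbb N$ and $\delta>0$, an *$(r,\delta)$-ramp* is a vector profile with
$$a(1)\le-\delta,\qquad a(r)=0,\qquad a(k)<\infty\quad(k\in\mathbb N).$$
Its *height* is $a(\infty)$, which may be infinite. Ramps take the place of Aytuna's local imbeddings. If $k\ge r$, and $l,\tau$ correspond to $k$ in $(\underline{DN})$, then every $(r,\delta)$-ramp satisfies
$$a(k)\le a(l)-\tau\delta.\tag{4}$$

**Lemma 2.** *Let $(E,F)$ be tame, where $F$ has $(\underline{DN})$, and fix $r,\delta$. For each $j$, let $a_j$ be an $(r,\delta)$-ramp of $F$ and $b_j$ a functional profile of $E$ at a common scale. Suppose that $b_j\to b$ pointwise on $\mathbb N$ and that $\beta=b(\infty)$ is real. Then there is no $\eta>0$ such that*
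$$b_j(\infty)\ge\beta+a_j(\infty)+\eta\quad\text{for all }j.$$
*In particular, it is impossible that $b_j(\infty)=\infty$ for all $j$.*

*Proof.* Suppose that $\eta$ exists. For each $m>\max(r,1/\eta)$, choose $j_m\ge m$ with $b_{j_m}(\psi(m))<\beta+1/m$. Put
$$\tilde a_m=a_{j_m}-a_{j_m}(m)+\beta+1/m,\qquad\tilde b_m=b_{j_m}.$$
Then $\tilde a_m(m)>\tilde b_m(\psi(m))$. We obtain a contradiction by checking the hypotheses of Lemma 1.

Hypothesis (i) holds because $a_{j_m}(m)\ge0$, $1/m<\eta$ and $a_{j_m}(k)<\infty$.

For (ii), we may assume $k\ge r$. By (4), $\tilde a_m(k)\le\beta-\tau\delta+1/m$ for $m\ge l$. Choose $i$ with $b(i)>\beta-\tau\delta/2$. Then $\tilde a_m(k)<\tilde b_m(i)$ for all large $m$. ∎

**Lemma 3.** *Let $(E,F)$ be tame, where $F$ has $(\underline{DN})$.*

*(a) If $F$ has a ramp of finite height at some scale, then $E$ has $(\overline\Omega_w)$.*

*(b) If, for fixed $r,\delta$ and $H<\infty$, $F$ has an $(r,\delta)$-ramp of height at most $H$ at every scale, then $E$ has $(\overline\Omega)$.*

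*Proof.* Let $\mathcal S$ be the set of scales carrying an $(r,\delta)$-ramp of height at most $H$. Fix $p$ and $L>0$. We claim that there is $q$ such that, for all $m$ and all $\mathbf t\in\mathcal S$,
$$U_q\subset e^{-Lt_n}U_p+e^{(H+1)t_n}U_m\quad\text{for almost all }n.$$
Otherwise (3) gives profiles $b_j$, at scales in $\mathcal S$, with $b_j(p)\ge-L$, $b_j(j)\le0$ and $b_j(\infty)\ge H+1$. A convergent subsequence has $-L\le\beta\le0$, contrary to Lemma 2.

Take $L=(H+1)/\epsilon$. This proves (a). It also proves (b), since any sequence of values $t\to\infty$ at which the inclusion in (1) failed could be written as $(Lt_n)$ for a scale $\mathbf t$. ∎

**Lemma 4.** *Suppose that $F$ has $(\underline{DN})$ and has no ramp of finite height at scale $\mathbf t$. If $a_x$ is a ramp at this scale, there is a sequence $y$ in $F'$ with $b_y(\infty)=\infty$ and $|y_n(x_n)|\ge1/2$ for almost all $n$.*

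*Proof.* Let $a_x$ be an $(r,\delta)$-ramp. For each $k$ there is $m>k$ such that, for almost all $n$,
$$\|v\|_k\le e^{\delta t_n/2}\|v\|_1+e^{-t_n}\|v\|_m\qquad(v\in F).\tag{5}$$
Otherwise we could normalize counterexamples by $\|v\|_k=1$ and diagonalize, obtaining a $(k,\delta/2)$-ramp of height at most $1$.

Choose $r=k_0<k_1<\cdots$ so that (5) holds for each pair $(k_i,k_{i+1})$. Choose $y^0$ with $y_n^0(x_n)=1$ and $b_{y^0}(r)=0$. By (5) and Hahn–Banach, we can successively split
$$y^i=w^i+y^{i+1},\qquad b_{w^i}(1)\ge i-\delta/2,\qquad b_{y^{i+1}}(k_{i+1})\ge i+1.$$
For $i\le m$ we have $y^m=y^i-\sum_{i\le l<m}w^l$, so $b_{y^m}(k_i)\ge i-\delta/2$. Also $w^i_n(x_n)\to0$, because $a_x(1)\le-\delta$. Hence $y^m_n(x_n)\to1$. Diagonalize over $m$. ∎

By (2), a gapless space has, at every scale and for every $\lambda>0$, a $(2,\lambda)$-ramp with $a(k)\le\lambda C_k$.

**Lemma 5.** *Let $(E,F)$ be tame, with $F$ gapless. For each $p$ there is $q\ge p$ such that every functional profile of $E$ with $b(p)>-\infty$ and $b(q)<\infty$ has $b(\infty)<\infty$.*

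*Proof.* For $j\ge2$, let $l_j>j$ and $\tau_j$ correspond to $j$ in $(\underline{DN})$. If the assertion fails for $p$, there are profiles $b_j$ with $b_j(p)=0$ and $b_j(\psi(l_j))<\infty=b_j(\infty)$.

At the scale of $b_j$, take a $(2,\lambda)$-ramp $a$ with $\lambda\tau_j>b_j(\psi(l_j))+1$, and put $a_j=a-a(j)-1$. Then $a_j(k)<b_j(p)$ for $j\ge k$, while $a_j(l_j)>b_j(\psi(l_j))$ by (4). This contradicts Lemma 1. ∎

The next lemma is a standard telescoping argument.

**Lemma 6.** *If $E$ has $(\overline\Omega)$ and $F$ has $(\underline{DN})$, then $(E,F)$ is tame.*

*Proof.* Let $l_k,\tau_k$ correspond to $k$ in $(\underline{DN})$, and let $q(p,\epsilon)$ be given by (1). Given $T$, choose $p$ with $\|T\|_{1,p}<\infty$. Fix $k$, put $\epsilon=\tau_k/2$, and choose $m$ with $\|T\|_{l_k,m}<\infty$.

Let $x\in U_{q(p,\epsilon)}$. For integers $i\ge i_0$, with $i_0$ independent of $x$, choose $x_i\in e^{\epsilon i}U_m$ with $\|x-x_i\|_p\le e^{-i}$. We may take $x_i=x$ for large $i$. Then $\|Tx_{i_0}\|_k\le C$, and $(\underline{DN})$ gives $\|T(x_{i+1}-x_i)\|_k\le Ce^{-\epsilon i}$, with $C$ independent of $x$.

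Summing gives $\|T\|_{k,q(p,\epsilon)}<\infty$. Thus $\psi(k)=\max_{p\le k}q(p,\tau_k/2)$ works. ∎

## 3. Proofs of Theorems C and D

### Proof of Theorem C

Sufficiency is Lemma 6. Suppose that $E$ is gapless and tame. Let $q$ correspond to $p=2$ in Lemma 5, and define
$$h_{\mathbf t}(\lambda)=\sup\{b(\infty):b\text{ is a functional profile at scale }\mathbf t,\ b(2)\ge-\lambda,\ b(q)\le0\}.$$
Constant sequences show that $h_{\mathbf t}\ge0$. The function $h_{\mathbf t}$ is nondecreasing, and $h_{\mathbf t}(\lambda\mu)=\lambda h_{\lambda\mathbf t}(\mu)$.

*Step 1: $h_{\mathbf t}(\lambda)\to0$ as $\lambda\to0$, for every scale.*

There is a ramp of finite height at scale $\mathbf t$. Otherwise Lemma 4, applied to any ramp $a_x$, would give $y$ with $b_y(\infty)=\infty$ and $b_y(k)\le a_x(k)<\infty$ for all $k$. This contradicts Lemma 5, applied with an index at which $b_y>-\infty$. Subtracting from such a ramp its value at a large index gives ramps of arbitrarily small height.

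If Step 1 fails, there are $\eta>0$ and profiles $b_j$ at scale $\mathbf t$ with
$$b_j(2)\ge-1/j,\qquad b_j(q)\le0,\qquad b_j(\infty)\ge2\eta.$$
Pass to a subsequence along which $b_j$ and $jb_j$ both converge pointwise. The limit of $jb_j$ is a functional profile, and it is bounded above by Lemma 5. Hence $b_j(k)\to0$ for all $k\ge2$, so $\beta=0$. This contradicts Lemma 2, with all $a_j$ equal to one ramp of height at most $\eta$.

*Step 2: There is $\delta>0$ such that, whenever $h_{\mathbf t}(1)<H<\infty$, the scale $\mathbf t$ carries a $(2,\delta)$-ramp of height at most $H+1$.*

Choose $\delta\le1/2$ with $\delta C_q<1/2$. Take a $(2,\delta)$-ramp $a_x$ at scale $\mathbf t$ with $a_x(q)<1/2$. By (3), for each $m$ we have $U_q\subset e^{-t_n}U_2+e^{Ht_n}U_m$ for almost all $n$. Diagonalization gives $x=x'+x''$ with
$$a_{x'}(2)\le-1/2,\qquad a_{x''}(\infty)\le H+1/2.$$
Then $a_{x''}(2)=0$ and $a_{x''}(1)\le-\delta$, as required.

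*Step 3: There is $R>0$ such that $h_{\mathbf t}(2)\le h_{\mathbf t}(1)+R$ for all scales.*

Otherwise there are scales $\mathbf t^j$ with $H_j=h_{\mathbf t^j}(1)<\infty$, and profiles at these scales with
$$b_j(2)\ge-2,\qquad b_j(q)\le0,\qquad b_j(\infty)>H_j+j.$$
Step 2 supplies $(2,\delta)$-ramps $a_j$ at the same scales, of heights at most $H_j+2$. Pass to a subsequence with $b_j\to b$. By Lemma 5, $\beta=b(\infty)$ is real. For large $j$ we have $b_j(\infty)\ge\beta+a_j(\infty)+1$, contrary to Lemma 2.

*Conclusion.* Rescaling Step 3 gives $h_{\mathbf t}(2\lambda)\le h_{\mathbf t}(\lambda)+R\lambda$. Hence $h_{\mathbf t}(1)\le h_{\mathbf t}(2^{-j})+R$ for all $j$. By Step 1, $h_{\mathbf t}(1)\le R$ for every scale. Step 2 and Lemma 3(b) give $(\overline\Omega)$. ∎

### Proof of Theorem D

By [AKT2], $E$ has a fundamental sequence of Hilbert norms such that, for all $p<q$, the Kolmogorov diameters satisfy $-\log d_n(U_q,U_p)\asymp\mathcal E_n$ for large $n$. This determines $\mathcal E$ up to equivalence. We may assume that $(\underline{DN})$ holds with $p=1$, and that $q=2$ corresponds to $p=1$ in $(\Omega)$. We show that $E$ is gapless.

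Let $Q:s\to E$ be a quotient map, and put $|\xi|_l=\sum_i|\xi_i|i^l$. Choose $l$ with $\|Q\xi\|_2\le C|\xi|_l$. Then choose $q\ge2$ with $U_q\subset C\,Q\{|\xi|_{l+1}\le1\}$. Truncating a lift shows that, for every $v\in U_q$ and $N\ge1$, there is $x\in E$ with
$$\|v-x\|_2\le C'/N,\qquad\|x\|_k\le D_kN^{D_k}\quad(k\in\mathbb N).\tag{6}$$
The constants do not depend on $v$ or $N$.

Put $d_n=d_n(U_q,U_1)$. These are the singular values of the linking map between the local Hilbert spaces. Approximating its singular vectors by elements of $E$, we get $v_n\in U_q$ and $y_n\in E'$ with
$$\|v_n\|_1\le2d_n,\qquad|y_n(v_n)|\ge\tfrac12,\qquad\|y_n\|_q^*=1,\qquad\|y_n\|_1^*=1/d_n.$$
By $(\Omega)$, $\|y_n\|_2^*\le Cd_n^{\theta-1}$, and so $\|v_n\|_2\ge c\,d_n^{1-\theta}$.

Apply (6) to $v_n$ with $N=1/d_n$, and normalize. For $n\ge n_0$ we obtain vectors with
$$\|x_n\|_1\le d_n^{\theta/2},\qquad\|x_n\|_2=1,\qquad\|x_n\|_k\le d_n^{-D_k'}.$$
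Given a large $t$, take the least $n\ge n_0$ with $d_n^{\theta/2}\le e^{-t}$. The hypothesis on $\mathcal E$ gives $-\log d_n=O(t)$, which proves (2).

By Theorem C and Vogt's theorem, $E$ is tame if and only if it is a power series space of finite type. Its exponent sequence is then equivalent to $\mathcal E$.

*Sharpness.* Choose an infinite set $J$, with infinite complement, along which $\mathcal E_{n+1}/\mathcal E_n\to\infty$. Put $c_n(k)=k$ for $n\in J$, and $c_n(k)=-1/k$ otherwise. Let $E$ be the Köthe space with weights $e^{c_n(k)\mathcal E_n}$.

Then $E=E_0\times E_\infty$, where the factors are nuclear power series spaces of finite and infinite type. So $E$ has $(\underline{DN})$ and $(\Omega)$, but not $(\overline\Omega)$. Its associated exponent sequence is $\mathcal E$, because
$$\frac1{k(k+1)}\le c_n(k+1)-c_n(k)\le1.$$

The pair $(E_0,E)$ is tame by Lemma 6. For an operator $T:E_\infty\to E$, continuity gives $\phi$ and constants $B_k$ with
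$$\log|T_{mn}|+c_m(k)\mathcal E_m\le\phi(k)\mathcal E_n+B_k\qquad(n\in J).$$
For $m\le n$, the inequality with index $1$ bounds the left side by $(\phi(1)+k)\mathcal E_n+B_1$. For $m>n$, the inequality with index $k+1$ bounds it by
$$\phi(k+1)\mathcal E_n+B_{k+1}-\frac{\mathcal E_{n+1}}{k(k+1)},$$
which is bounded above on $J$.

By nuclearity we may use $\ell^1$ norms in the domain and supremum norms in the range. Then $\|T\|_{k,2k}<\infty$ for $k\ge\phi(1)$. So $(E_\infty,E)$ is tame, and hence so is $E$. ∎

## 4. Proof of Theorem B

Choose a compact exhaustion $K_k\subset\operatorname{int}K_{k+1}$ of $Y$ such that $\operatorname{int}K_1$ meets every irreducible component. Put $\|f\|_k=\sup_{K_k}|f|$. The Fréchet space $\mathcal O(Y)$ is nuclear. For each $k$ there are $l$ and $\tau$ with
$$\|f\|_k\le\|f\|_1^\tau\|f\|_l^{1-\tau}.\tag{7}$$
On a connected manifold this is the classical two-constants estimate. The general case follows by pulling back to a resolution of singularities. Thus $\mathcal O(Y)$ has $(\underline{DN})$.

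Being infinite-dimensional and nuclear, $\mathcal O(Y)$ is not normable. After omitting some $K_k$, there is therefore $f$ with $\|f\|_1<\|f\|_2=1$. The powers of $f$ show that $\mathcal O(Y)$ is gapless. Theorem C and Vogt's theorem give (c).

In (a) and (b), only necessity remains to be proved. Assume that $(E,\mathcal O(Y))$ is tame.

(a) Since $(DN)$ fails, there is $r$ such that for every $m\ge r$ there is $f_m$ with $\|f_m\|_r=1$ and $\|f_m\|_1\|f_m\|_m<1$. Write $\|f_m\|_1=e^{-c_m}$, so that $c_m>0$. At any scale, the functions $x_n=f_m^{\lceil t_n/c_m\rceil}$ satisfy
$$\|x_n\|_1\le e^{-t_n},\qquad\|x_n\|_r=1,\qquad\|x_n\|_m\le e^{2t_n}$$
for almost all $n$. Diagonalization gives an $(r,1)$-ramp of height at most $2$ at every scale. Apply Lemma 3(b).

(b) Embed $\mathcal O(Y)$ in $s$, and let $y_i\in E'$ be the coordinates of an operator $T:E\to\mathcal O(Y)$. For each $l\ge0$ there is $k_l$ with $\sup_i i^l\|y_i\|^*_{k_l}<\infty$. Let $q$ correspond to $p=k_0$ in Lemma 5.

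If $\|y_i\|_q^*$ were not rapidly decreasing, some subsequence $(y_{i_n})$ would have, at scale $(\log i_n)$, a profile with $b(p)\ge0$, $b(q)<\infty$ and $b(\infty)=\infty$. This contradicts Lemma 5. Hence $T(U_q)$ is bounded. ∎

## 5. Hyperconvexity from one sequence of inclusions

From now on $X$ is a Stein space. We choose $\mathcal O(X)$-convex compact sets $K_k\subset\operatorname{int}K_{k+1}$ exhausting $X$, and use their supremum seminorms. We use Cartan's Theorem B and the Oka–Weil theorem on Stein spaces [GR].

The next lemma adapts the resolvent argument familiar from the Bernstein–Walsh theorem.

**Lemma 7.** *Let $p\le q$, $z\notin K_q$ and $m\in\mathbb N$. There is $C$ with the following property. Whenever $t,\epsilon>0$ and $U_q\subset e^{-t}U_p+e^{\epsilon t}U_m$, there is $h\in\mathcal O(X)$ with*
$$h(z)=1,\qquad\|h\|_p\le4e^{-t},\qquad\|h\|_m\le Ce^{\epsilon t}.$$

*Proof.* Choose $g$ with $g(z)=1$ and $\|g\|_q\le1/2$. Take $\nu$ with $2^{-\nu}\le e^{-t}$. Write $1+g+\dots+g^{\nu-1}=f'+f''$, where $\|f'\|_p\le2e^{-t}$ and $\|f''\|_m\le2e^{\epsilon t}$. Then
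$$h=1-(1-g)f''=g^\nu+(1-g)f'$$
has the required properties. ∎

**Proposition 8.** *The following are equivalent: (i) $X$ is hyperconvex; (ii) $\mathcal O(X)$ has $(\overline\Omega)$; (iii) $\mathcal O(X)$ has $(\overline\Omega_w)$.*

For manifolds, (i)⇔(ii) goes back to Zakharyuta [Z] and Aytuna [A1]; see also [A2]. We need (iii) and arbitrary singularities, so we give a full proof.

*Proof.* The implication (ii)⇒(iii) is trivial.

(iii)⇒(i). Given $p$ and $\epsilon\le1/16$, let $q=q(p,\epsilon)$ be as in $(\overline\Omega_w)$. Fix $m$ and $z\in K_m\setminus K_q$. Lemma 7, with $t$ large, gives a psh function $t^{-1}\log|h|-3\epsilon$. It equals $-3\epsilon$ at $z$, is at most $-1/2$ on $K_p$, and is at most $-\epsilon$ on $K_m$. By compactness, the maximum of $-1/2$ and finitely many such functions exceeds $-4\epsilon$ on $K_m\setminus\operatorname{int}K_{q+1}$.

Put $\epsilon_j=4^{-j-1}$, $p_1=1$, $p_{j+1}=q(p_j,\epsilon_j)+1$ and $L_j=K_{p_j}$. We obtain continuous psh functions $w_j\ge-1/2$ on $X$ with
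$$w_j=-\tfrac12\text{ on }L_j,\qquad w_j\le-\epsilon_j\text{ on }L_{j+2},\qquad w_j>-4\epsilon_j\text{ on }L_{j+2}\setminus\operatorname{int}L_{j+1}.$$
Define
$$u(z)=\max\{w_j(z):z\in\operatorname{int}L_{j+2}\}.$$
Locally, all but finitely many $w_j$ equal $-1/2$. On $\partial L_{j+2}$ we have $w_{j+1}>-\epsilon_j\ge w_j$, so $w_j$ can be omitted near that boundary. Thus $u$ is continuous, psh and negative. Since $u>-4\epsilon_j$ outside $L_{j+1}$, the space $X$ is hyperconvex.

(i)⇒(ii). Fix $p$ and $0<\epsilon<1/4$. Multiply the exhaustion $u$ by a positive constant so that $u\le-2$ on $K_p$. Choose $q\ge p$ with $\{u\le-\epsilon\}\subset K_q$. Let $m\ge q$, and let $D\supset K_m$ be a relatively compact Stein open set.

We first use Bremermann's Hartogs-domain argument to find $f_1,\dots,f_N\in\mathcal O(X)$ and $\nu\in\mathbb N$ with
$$u-\epsilon\le v:=\nu^{-1}\max_j\log|f_j|\le u\quad\text{on }\overline D.\tag{8}$$
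Open sublevel sets of a continuous psh function on a Stein space are Stein and Runge [Na]. Hence the holomorphic hull in $X\times\mathbb C$ of
$$\Sigma=\{(z,w):z\in\overline D,\ |w|e^{u(z)}\le1\}$$
lies in $\{|w|e^u\le1\}$.

Fix $z_0\in\overline D$. Suppose that $|f(z_0)|\le e^{\nu(u(z_0)-\epsilon)}$ whenever $f\in\mathcal O(X)$, $\nu\ge1$ and $|f|\le e^{\nu u}$ on $\overline D$. Put $w_0=e^{\epsilon/2-u(z_0)}$. Cauchy's estimates in $w$ give
$$|G(z_0,w_0)|\le\Big(\sum_{\nu\ge0}e^{-\nu\epsilon/2}\Big)\sup_\Sigma|G|\qquad(G\in\mathcal O(X\times\mathbb C)).$$
Applying this to powers of $G$ puts $(z_0,w_0)$ in the hull of $\Sigma$, a contradiction. So some $\nu^{-1}\log|f|$ is at most $u$ on $\overline D$ and exceeds $u-\epsilon$ near $z_0$. Compactness and passage to a common $\nu$ give (8).

The set $P=\{z\in D:v(z)<-2\epsilon\}$ satisfies $K_p\subset P\subset K_q$. The map $z\mapsto(z,f_1(z),\dots,f_N(z))$ embeds $P$ as a closed subspace of $D\times\{\max_j|w_j|<e^{-2\epsilon\nu}\}$.

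By Theorem B and the open mapping theorem, each $g\in U_q$ extends from $P$ to a function $\sum_\alpha g_\alpha(z)w^\alpha$ that is bounded by a fixed $C$ on $K_m\times\{\max_j|w_j|\le e^{-3\epsilon\nu}\}$. Therefore $g=\sum g_\alpha f^\alpha$ on $P$, and
$$\|g_\alpha f^\alpha\|_m\le Ce^{3\epsilon\nu|\alpha|},\qquad\|g_\alpha f^\alpha\|_p\le Ce^{(3\epsilon-2)\nu|\alpha|}.$$
Let $S$ be the sum of the terms with $\nu|\alpha|\le t$. For large $t$, uniformly in $g$, we have $\|S\|_m<e^{4\epsilon t}$ and $\|g-S\|_p<e^{-t}$. By Oka–Weil approximation on $K_m$, we may replace $S$ by an element of $\mathcal O(X)$. This proves (1) with $4\epsilon$ in place of $\epsilon$. ∎

## 6. Proof of Theorem A

For sequences $y$ of functionals and $f$ of vectors, put
$$[y,f]=\lim_n t_n^{-1}\log|y_n(f_n)|.$$
The following lemma uses the multiplication in $\mathcal O(X)$ to replace Lemma 5 when $F$ is not gapless.

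**Lemma 9.** *Let $(\mathcal O(X),F)$ be tame. Suppose that $F$ has $(\underline{DN})$ and has a ramp at scale $\mathbf t$. Let $g_1,\dots,g_N\in\mathcal O(X)$, and let $\alpha_n$ be multi-indices with $|\alpha_n|\le t_n$. Then every sequence $y$ in $\mathcal O(X)'$ with $b_y(\infty)=\infty$ satisfies $[y,(g^{\alpha_n})]=-\infty$.*

*Proof.* All profiles are at scale $\mathbf t$. Choose $p$ such that the given sequence has $b_y(p)>-\infty$. After multiplication by $e^{-ct_n}$ for a suitable $c$, it belongs to
$$\mathcal Y=\{y:b_y(p)\ge0,\ b_y(\infty)=\infty\}.$$
Let $V$ be the algebra of sequences $f$ in $\mathcal O(X)$ with $a_f(p)<\infty$. Put
$$\Phi(f)=\sup_{y\in\mathcal Y}[y,f],\qquad\mathcal A=\{f\in V:\Phi(f)=-\infty\}.$$
We must show that $(g^{\alpha_n})\in\mathcal A$.

*Step 1: For each $i\ge1$ there is $k_i\ge p$ such that $b_y(k_i)\ge i$ for all $y\in\mathcal Y$.*

Otherwise there are profiles with $b_j(p)\ge0$, $b_j(j)<i$ and $b_j(\infty)=\infty$. A convergent subsequence has $0\le\beta\le i$. This contradicts Lemma 2, with all $a_j$ equal to the given ramp.

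Consequently,
$$\Phi(f+f')\le\max(\Phi(f),\Phi(f')),\qquad\Phi(f)\le a_f(p),\qquad\Phi(f)\le a_f(k_i)-i.\tag{9}$$
In particular, $\mathcal A$ is a linear space containing every bounded sequence in $\mathcal O(X)$.

*Step 2: If $f\in V$, $\Phi(f)<c$ and $L\in\mathbb R$, there is a finite decomposition*
$$f=f^0+\dots+f^m,\qquad a_{f^0}(p)\le c,\qquad a_{f^i}(k_i)\le i-L\quad(1\le i\le m).$$

Otherwise, for each $m$ and almost all $n$,
$$f_n\notin e^{ct_n}U_p+\sum_{i=1}^me^{(i-L)t_n}U_{k_i}.$$
Separation and diagonalization give $y$ with $y_n(f_n)=1$, $b_y(p)\ge c$ and $b_y(k_i)\ge i-L$ for all $i$. Then $(e^{ct_n}y_n)\in\mathcal Y$, so $\Phi(f)\ge c$, a contradiction.

*Step 3: $\mathcal A$ is an algebra.*

Let $f,f'\in\mathcal A$ and $y\in\mathcal Y$, and put $y'_n=y_n(f_n\,\cdot)$. The seminorms are submultiplicative, so $b_{y'}(p)>-\infty$. Apply Step 2 to $f$ with $c=-L$. By Step 1, each sequence $(y_n(f_n^i\,\cdot))$ has profile at least $L$ at some index. Hence $b_{y'}(\infty)\ge L$ for every $L$. A multiple $(e^{-c't_n}y'_n)$ therefore lies in $\mathcal Y$, and $[y,ff']=[y',f']=-\infty$.

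*Step 4: If $\sigma\in V$ and $\Phi(\sigma)<-1$, there is $f\in\mathcal A$ with $a_{\sigma-f}(p)\le-1$.*

In Step 2, (9) gives $\Phi(f-f^0)\le-L$. Repeated application gives $w^1,w^2,\dots$ with
$$a_{w^j}(p)\le-j,\qquad\Phi(\sigma-w^1-\dots-w^j)<-j-1.$$
Diagonalizing the partial sums gives $w$ with $a_{w-w^1-\dots-w^j}(p)\le-j$ for every $j\ge1$. Then $a_w(p)\le-1$, and $\Phi(\sigma-w)\le-j$ for every $j$. Take $f=\sigma-w$.

*Step 5: If $g\in\mathcal O(X)$ and $0\le i_n\le t_n$, then $(g^{i_n})\in\mathcal A$.*

Multiplying $g$ by a nonzero constant does not affect the assertion, so assume $\|g\|_{k_2}\le1/2$. For arbitrary unimodular $\zeta_n$, put
$$\gamma_n=1-\zeta_ng,\qquad\sigma_n=\sum_{0\le i\le t_n^2}(\zeta_ng)^i.$$
Then $\gamma\in\mathcal A$, $a_\sigma(k_2)\le0$ and $a_{1-\gamma\sigma}(p)=-\infty$. By (9), $\Phi(\sigma)\le-2$.

Take $f$ from Step 4 and put $h=1-\gamma f$. Then $h\in\mathcal A$ and $a_h(p)\le-1$. For $S_r=f(1+h+\dots+h^{r-1})\in\mathcal A$ we have
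$$\sigma-S_r=\sigma h^r-(1-\gamma\sigma)S_r.$$
Hence $\Phi(\sigma)\le a_{\sigma-S_r}(p)\le-r$ for all $r$, so $\sigma\in\mathcal A$.

Given $y\in\mathcal Y$, choose $\zeta_n$ to maximize $|y_n(\sigma_n)|$. Cauchy's inequality gives $|y_n(g^{i_n})|\le|y_n(\sigma_n)|$ for almost all $n$. This proves Step 5.

Steps 3 and 5 prove the lemma. ∎

*Proof of Theorem A.* Sufficiency follows from Lemma 6 and Proposition 8. Assume that $(\mathcal O(X),F)$ is tame, with function $\psi$.

**The space $F$ has $(\underline{DN})$.** Suppose not. Then for every $j$ there are $k_j>j$ and vectors $x_n\in F$, for $n\ge k_j$, with
$$1=\|x_n\|_{k_j}>e^n\|x_n\|_j^{1/n}\|x_n\|_n^{1-1/n}.$$
At the scale $t_n=\sqrt n\,(1+\log\|x_n\|_n)$, we have $a_x(j)=-\infty$ and $a_x(k)=0$ for $k\ge k_j$.

We may assume that $\operatorname{int}K_1$ meets an irreducible component $X_0$ of positive dimension. This component is noncompact. Put $q=\psi(k_j)$ and choose $z\in X_0\setminus K_q$. By (7) on $X_0$, there are $m$ and $\tau$ with
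$$|h(z)|\le\|h\|_1^\tau\|h\|_m^{1-\tau}\qquad(h\in\mathcal O(X)).$$
For $\epsilon=\tau/2$, Lemma 7 shows that $U_q\not\subset e^{-t}U_1+e^{\epsilon t}U_m$ for all large $t$. So (3) gives a profile $b_j$ at our scale with
$$b_j(1)\ge-1,\qquad b_j(\psi(k_j))\le0,\qquad b_j(\infty)\ge\epsilon.$$
Put $a_j=a_x+\epsilon/2$. The pairs $(a_j,b_j)$ satisfy the hypotheses of Lemma 1, but $a_j(k_j)>b_j(\psi(k_j))$ for every $j$. This is a contradiction.

**An unbounded operator forces hyperconvexity.** Let $T:\mathcal O(X)\to F$ be unbounded, and choose $p$ with $\|T\|_{1,p}<\infty$.

There is an Oka–Weil domain $P\supset K_p$, that is, a relatively compact open set that global functions $g_1,\dots,g_N$ embed as a closed subspace of a polydisc [GR, Chapter VII]. Rescale these functions so that $\|g_i\|_p<1$ and the polydisc has radius greater than $1$. Choose $q$ with $P\subset K_q$. By Theorem B of Cartan and the open mapping theorem, every $f\in U_q$ has an expansion
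$$f=\sum_\alpha c_\alpha g^\alpha\quad\text{uniformly on }K_p,\qquad|c_\alpha|\le C,$$
with $C$ independent of $f$.

Suppose that $\sum_\alpha\|Tg^\alpha\|_k<\infty$ for all $k$. Then $\sum c_\alpha Tg^\alpha$ converges in $F$. Its sum is $Tf$, since it converges to $Tf$ in the norm $\|\cdot\|_1$. Thus $T(U_q)$ would be bounded.

Hence the series diverges for some $k=r$, and its terms do not decay exponentially in $|\alpha|$. We can therefore choose $\alpha_n$ with $t_n=|\alpha_n|\to\infty$ such that $x_n=Tg^{\alpha_n}$ has $a_x(r)\ge0$. Continuity of $T$ gives $a_x(k)<\infty$ for all $k$, and $\|g_i\|_p<1$ gives $a_x(1)<0$. So $a_x-a_x(r)$ is a ramp.

Suppose that $F$ has no ramp of finite height at this scale. Lemma 4 gives a sequence $\eta$ in $F'$ with $b_\eta(\infty)=\infty$ and $[\eta,x]>-\infty$. Then $y_n=\eta_n\circ T$ satisfies $b_y(\infty)=\infty$ and $[y,(g^{\alpha_n})]>-\infty$, contrary to Lemma 9.

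Thus $F$ has a ramp of finite height. By Lemma 3(a), $\mathcal O(X)$ has $(\overline\Omega_w)$. By Proposition 8, $X$ is hyperconvex.

**The case $F=\mathcal O(X)$.** The identity is unbounded, since $\mathcal O(X)$ is nuclear and infinite-dimensional. If $X$ has finitely many irreducible components, (7) gives $(\underline{DN})$. Otherwise, each $K_k$ meets only finitely many components, and Cartan's Theorem B gives a nonzero function vanishing on those components. Then $\mathcal O(X)$ has no continuous norm, so $(\underline{DN})$ fails. The last assertion of Theorem A follows. ∎
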